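\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sew}{\mathrm{sew}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Res}{Res}

\title[Residue calculus on string vertices]{Residue calculus on string vertices\\ and the Sonoda--Zwiebach conjecture}
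\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that covariant closed string field theory cannot be polynomial, as conjectured by Sonoda and Zwiebach in 1990: every solution to the geometric master equation which starts with a symmetric three-string vertex has infinitely many non-zero vertices of genus zero. The coordinate discs are allowed to touch and to overlap, so the result covers contact interactions like the Witten vertex. It follows from a first order differential equation satisfied by the integrals over the vertices of two explicit families of holomorphic forms. As applications, we find a universal non-zero integral on the five-string vertex, and an integrality condition that any polynomial theory built on an averaged three-string vertex would have to satisfy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
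\tableofcontents

\section*{Introduction}

Open strings and closed strings lead to field theories of very different shapes. The classical open string action of E.~Witten \cite{Witten86} is cubic and comes from a differential graded associative algebra. The classical closed string action \cite{SaadiZwiebach89, KKS89, Zwiebach93} has infinitely many terms and comes from a homotopy Lie algebra.

\bigskip

Let us recall where these terms come from. The interaction of $n$ closed strings is an integral over a chain $\V_n$ of dimension $2n-6$ in the moduli space of Riemann spheres with $n$ marked points and local coordinates. These chains are called the \emph{string vertices}. Gauge invariance is expressed by a Maurer--Cartan equation, the \emph{geometric master equation} of Sen--Zwiebach \cite{SenZwiebach96},
\[
\partial \V+\tfrac12\{\V,\V\}=0\ ,
\]
whose bracket sews two spheres along coordinate circles with all possible twists. Solutions exist and they are unique up to gauge equivalence, by K.~Costello \cite{Costello09}, see also \cite{CostelloZwiebach22}. But having finitely many terms is not a gauge invariant property. So one can hope that a good choice of local coordinates makes the action polynomial.

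\bigskip

In 1990, H.~Sonoda and B.~Zwiebach showed that no symmetric three-string vertex gives a cubic theory, and they conjectured that non-polynomiality is unavoidable \cite{SonodaZwiebach90}. Recent works get around their theorem by enlarging the space of fields \cite{ErbinFirat23, CMZ26, Erbin26}, which leaves the conjecture untouched; it is recalled in \cite[Section~1.1]{Erbin26}. We are not aware of any published argument which excludes even a quartic theory.

\bigskip

The open string shows which case matters. Witten's theory is cubic because its vertex is a \emph{contact interaction}: the coordinate patches fill the whole surface. As soon as one shrinks them, the open string theory becomes non-polynomial too, see for instance \cite{ErbinFirat23}. A proof of the conjecture must therefore allow coordinate discs which touch one another, and it must use something specific to closed strings. We use the twist angle. It runs over a full circle, so the integral of a holomorphic form over a bracket is a \emph{residue} at a nodal curve, where the size of the discs plays no role.

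\bigskip

The forms that we consider come from the ghost-dilaton. The case of one insertion goes back to Distler--Nelson \cite{DistlerNelson91}, who noticed the role played by a symmetric local coordinate, and to Bergman--Zwiebach \cite{BergmanZwiebach95}, who expressed it with a curvature two-form and its primitive. Quartic and quintic dilaton couplings were computed for the polyhedral vertices in \cite{YangZwiebach05, Moeller07}. Here we insert any number of copies of the holomorphic half of this two-form. The main point is that the residues produce only one further family of forms, which describes the collisions of the insertions. For any string vertices, the generating series $G$ and $H$ of the integrals of these two families satisfy
\[
(1-H)\,G'=\tfrac12\,G^2
\]
(Theorem~\ref{thm:ODE}). The polynomial solutions to this equation are easy to list, and all of them satisfy $G''(0)<\frac14$. A symmetric three-string vertex gives $G''(0)=\frac58$. This proves the conjecture in an effective form: for every $N\geqslant 3$, one of the vertices $\V_{N+1},\ldots,\V_{2N-2}$ is non-zero (Theorem~\ref{thm:SZ}). The higher vertices can be arbitrary symmetric chains with complex coefficients, and the discs can touch or overlap.

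\bigskip

The method goes beyond the setting of the conjecture. When the three-string vertex is only an average of non-symmetric spheres, we attach to it a number $\kappa$, and we prove that a polynomial theory requires $\kappa=\frac34+\frac1{2k}$ for a positive integer $k$ (Theorem~\ref{thm:main}). This excludes for instance all averages of light-cone vertices. We do not decide whether a polynomial theory exists for these exceptional values, and we do not prove that each individual vertex $\V_n$ is non-zero for $n\geqslant 6$.

\subsection*{Layout}
Section~\ref{sec:vertices} recalls string vertices and rewrites the master equation with residues. The two families of holomorphic forms are introduced in Section~\ref{sec:forms}. We establish the differential equation in Section~\ref{sec:ODE} and we deduce non-polynomiality from it in Section~\ref{sec:nonpoly}. Section~\ref{sec:examples} is devoted to examples.

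\subsection*{Conventions}
We denote by $\DD$ the open unit disc and by $C_r$ the circle $|q|=r$, oriented counterclockwise. Chains are finite linear combinations of smooth simplices with complex coefficients. For a two-form $\Omega$, we write $\Omega^{[k]}:=\Omega^k/k!$, with $\Omega^{[-1]}:=0$. All the surfaces have genus zero.

\section{String vertices}\label{sec:vertices}

\subsection{Spheres with local coordinates}
Let $S$ be a finite set with at least three elements.

\begin{definition}[Sphere with local coordinates]
A \emph{sphere with local coordinates} labelled by $S$ is a Riemann sphere $\Sigma$ equipped with injective holomorphic maps $f_i:\DD\to\Sigma$, for $i\in S$, such that $f_j(0)\notin f_i(\DD)$ for $j\neq i$. We denote by $\hP(S)$ the set of these data, up to isomorphisms of $\Sigma$ and up to rotations of each disc.
\end{definition}

Notice that the images $f_i(\DD)$ are not required to be disjoint. A smooth simplex of $\hP(S)$ is given by maps $f_i:\Delta^d\times\DD\to\PP^1$ which are smooth and which satisfy the above conditions at each point of $\Delta^d$.

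\medskip

Let $z$ be a global coordinate on $\Sigma$ which is finite at the marked point $f_i(0)$. Viewing $f_i$ as a function by means of $z$, we set
\[
z_i:=f_i(0)\qquad\text{and}\qquad a_i:=\frac{f_i''(0)}{2f_i'(0)^2}\ .
\]
The pair $(z_i,a_i)$ is the $2$-jet of $f_i$ up to rescaling of the disc; we call it the \emph{jet} at $i$. By the chain rule, the jet at $i$ in another coordinate $\varphi(z)$ is
\begin{equation}\label{eq:chain}
\left(\varphi(z_i)\,,\ \frac{a_i}{\varphi'(z_i)}+\frac{\varphi''(z_i)}{2\varphi'(z_i)^2}\right)\ .
\end{equation}
In particular, the jet $(\tilde z_i,\tilde a_i)$ in the coordinate $\tilde z=1/z$ satisfies
\begin{equation}\label{eq:inversion}
\tilde a_i\tilde z_i-\tfrac12=-\left(a_iz_i-\tfrac12\right)
\qquad\text{and}\qquad
a_i\,dz_i=\left(\tilde a_i-\frac1{\tilde z_i}\right)d\tilde z_i\ .
\end{equation}

\begin{definition}[Jet space]
The \emph{jet space} $\J(S)$ is the moduli space of Riemann spheres with distinct marked points labelled by $S$ and a jet at each of them.
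\end{definition}

It is a complex manifold of dimension $2|S|-3$. We integrate forms on $\J(S)$ over chains of $\hP(S)$ by means of the projection $\hP(S)\to\J(S)$.

\subsection{Sewing}
A \emph{splitting} of $S$ is an unordered partition $S=S'\sqcup S''$ into two sets with at least two elements each. Let $\Sigma'\in\hP(S'\sqcup\{*\})$ and $\Sigma''\in\hP(S''\sqcup\{*\})$, and let $w$ and $w'$ be their respective local coordinates at the point $*$.

\begin{definition}[Sewing]
For $0<|q|<1$, the \emph{sewing} of $\Sigma'$ and $\Sigma''$ is the sphere obtained by removing the discs $|w|\leqslant|q|$ and $|w'|\leqslant|q|$ and by identifying the annuli $|q|<|w|<1$ and $|q|<|w'|<1$ under $ww'=q$.
\end{definition}

This sphere inherits marked points and jets labelled by $S$. When $\Sigma'$ and $\Sigma''$ vary in two smooth simplices, with product $K$, we get a map
\[
\sew\ :\ \{0<|q|<1\}\times K\longrightarrow\J(S)\ .
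\]
It is smooth, and it is holomorphic in $q$, by the dependence on parameters in the uniformisation theorem \cite{AhlforsBers60}.

\begin{lemma}\label{lem:Cauchy}
Let $d$ be the dimension of $K$ and let $\beta$ be a holomorphic form of degree $d+1$ on $\J(S)$.
\begin{enumerate}
\item We have $\sew^*\beta=dq\wedge\gamma(q)$, where $\gamma(q)$ is a form of top degree on $K$ which is holomorphic in $q$. Let $\Res\beta$ be the coefficient of $q^{-1}$ in $\gamma(q)$. For $0<r<1$, we have
\[
\int_{C_r\times K}\sew^*\beta=2\pi\ii\int_K\Res\beta\ .
\]
\item The same formula holds for $r=1$ when $\sew$ extends continuously to $X:=\{\frac12\leqslant|q|\leqslant1\}\times K$ and is piecewise smooth in the following sense: there is a triangulation of $X$, compatible with its faces, whose parametrisations are diffeomorphisms on the open simplices and whose composites with $\sew$ are of class $C^1$ on the closed simplices.
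\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of a holomorphic form contains no $d\bar q$ and its coefficients are holomorphic in $q$. This gives Point~(1), by Cauchy's theorem. For the same reason, the pullback of $d\beta$ vanishes on the interior of $X$ and the pullback of $\beta$ vanishes on $\{\frac12<|q|<1\}\times\partial K$, since a non-zero form of top degree there would contain $d\bar q$. Stokes' theorem, applied to each simplex, shows that the integrals over $C_1\times K$ and $C_{1/2}\times K$ are equal.
\end{proof}

\begin{remark}\label{rem:rescale}
The form $\Res\beta$ does not change when one uses $\rho q$ as a coordinate instead of $q$, where $\rho$ is a smooth nowhere vanishing function on $K$. Indeed, the product of $d\rho$ with a form of top degree on $K$ is zero.
\end{remark}

To compute residues, we need the first terms of the sewing map near $q=0$. The complete expansion is studied in \cite{Huang97}; the following lemma is enough for us. Let $\sA,\sB,\sC$ be three elements of $S$ such that $\sB,\sC\in S'$. We call $\Sigma'$ the \emph{outer} sphere and $\Sigma''$ the \emph{inner} sphere. We use the following three coordinates.
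\begin{itemize}
\item[$\diamond$] On the sewn sphere, $Z$ is the coordinate which takes the values $0,1,\infty$ at $\sA,\sB,\sC$.
\item[$\diamond$] On the outer sphere, $z$ is defined in the same way, with $*$ in place of $\sA$ when $\sA\in S''$. Near $*$, we write $z=z_*+\rho w+a\rho^2w^2+O(w^3)$, so that $(z_*,a)$ is the jet at $*$.
\item[$\diamond$] On the inner sphere, $u$ is the unique coordinate with a pole at $*$ such that $1/w'=u+O(1/u)$.
\end{itemize}

\begin{lemma}\label{lem:expansion}
On compact subsets of $\Sigma'\setminus\{*,\sC\}$ and of $\Sigma''\setminus\{*\}$, the function $Z$ extends holomorphically to $q=0$, smoothly in the parameters of $K$, with the following expansions.
\begin{enumerate}
\item When $\sA\in S''$, we have $Z=z+O(q)$ on the outer sphere and $Z=\rho q\,(u-u_\sA)+O(q^2)$ on the inner sphere.
\item When $\sA\in S'$, we have $Z=z+O(q^2)$ on the outer sphere and
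\[
Z=z_*+\rho q\,u+(\rho q)^2\left(au^2+e\right)+O(q^3)
\]
on the inner sphere, where $e$ is a smooth function on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point of $K$. Adding the nodal curve $\Sigma'\cup\Sigma''$ over $q=0$, we get a holomorphic family of stable curves, whose total space has coordinates $(w,w')$ near the node. We forget all the marked points but $\sA,\sB,\sC$ and we contract the component which becomes unstable \cite{Knudsen83}. This shows that $Z$ extends to a holomorphic map from the total space to $\PP^1$, which is equal over $q=0$ to $z$ on $\Sigma'$ and to the constant $z_*$ on $\Sigma''$. Smoothness in the parameters extends to $q=0$ by Cauchy's formula.

Near the node, we write $Z=F(w,w')$, where $F$ is holomorphic and satisfies
\[
F(0,w')=z_*\qquad\text{and}\qquad F(w,0)=z_*+\rho w+a\rho^2w^2+O(w^3)\ .
\]
On the inner sphere, we write $Z=z_*+\sum_{k\geqslant1}\psi_k(u)\,q^k$. The functions $\psi_k$ are entire. The relation $Z=F(q/w',w')$ gives, near $u=\infty$,
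\begin{equation}\label{eq:psi}
\psi_k=\frac{\partial_w^kF(0,w')}{k!\,(w')^k}\ .
\end{equation}
So $\psi_1=\rho u+O(1)$ is an affine function of slope $\rho$. When $\sA\in S''$, we have $z_*=0$ and $\psi_1$ vanishes at $\sA$. This proves Point~(1).

Suppose now that $\sA\in S'$, and write $Z=z+\phi(z)\,q+O(q^2)$ on the outer sphere. The function $\phi$ is holomorphic on $\CC\setminus\{z_*\}$. It vanishes at $0$ and at $1$, and it is $O(z)$ at infinity, since $Z$ has a simple pole there for all $q$. Near $z_*$, it is equal to $\partial_{w'}F(w,0)/w$, which has no pole because $F(0,w')$ is constant. Hence $\phi=0$, that is $F(w,w')=F(w,0)+O\big((w')^2\big)$. Equation~\eqref{eq:psi} now gives $\psi_1=\rho u+O(1/u)$ and $\psi_2=a\rho^2u^2+O(1)$. Point~(2) follows from Liouville's theorem.
\end{proof}

\subsection{The master equation}

\begin{definition}[String vertices]\label{def:vertices}
A \emph{system of string vertices} is a collection of chains $\V_n$ of dimension $2n-6$ in $\hP(\{1,\ldots,n\})$, for $n\geqslant3$, which satisfies the following conditions.
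\begin{enumerate}
\item Integration over $\V_n$ is invariant under the permutations of the labels. So we can write $\V_S$ for any set $S$ with $n$ elements.
\item The sum of the coefficients of the $0$-chain $\V_3$ is equal to $1$.
\item For $|S|=n\geqslant4$ and for every holomorphic form $\beta$ of degree $2n-7$ on $\J(S)$, we have
\begin{equation}\label{eq:ME}
\int_{\partial\V_S}\beta+\sum_{S=S'\sqcup S''}\ \lim_{r\to1^-}\int_{C_r\times\V_{S'\sqcup\{*\}}\times\V_{S''\sqcup\{*\}}}\sew^*\beta=0\ ,
\end{equation}
where the sum runs over the splittings of $S$.
\end{enumerate}
It is called \emph{polynomial} when $\V_n=0$ for all large $n$.
\end{definition}

\begin{remark}
Equation~\eqref{eq:ME} is the geometric master equation $\partial\V+\frac12\{\V,\V\}=0$ paired with $\beta$. So Definition~\ref{def:vertices} asks for less than the usual definition, which makes our results stronger. When the sewing map is smooth up to $|q|=1$, as in \cite{CostelloZwiebach22}, the limit is simply the value at $r=1$. For contact interactions, one can define the bracket either as the limit of the sewings with $|q|<1$ or as a piecewise smooth chain. Both conventions give Equation~\eqref{eq:ME}, by Lemma~\ref{lem:Cauchy}. The opposite orientation of the twist circle amounts to replacing $\V_n$ by $(-1)^{n-3}\V_n$.
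\end{remark}

\begin{definition}[Symmetric three-string vertex]
The three-string vertex is \emph{symmetric} when $\V_3$ is a point of $\hP(\{1,2,3\})$ fixed by all the permutations of the labels.
\end{definition}

This is the usual choice, see \cite{SonodaZwiebach90} and \cite[Section~2.2]{CostelloZwiebach22}. We do not assume it before Section~\ref{subsec:appl}.

\medskip

We normalise the integral of a form $\omega$ over a vertex, or over a product of two vertices, of total dimension $2p$ by
\[
\langle\omega\rangle:=(-2\pi\ii)^{-p}\int\omega\ .
\]

\begin{proposition}\label{prop:residue}
Any system of string vertices satisfies
\[
\langle d\beta\rangle=\sum_{S=S'\sqcup S''}\big\langle\Res_{S''}\beta\big\rangle\ ,
\]
for every holomorphic form $\beta$ of degree $2|S|-7$ on $\J(S)$, where $\Res_{S''}$ stands for the residue associated to the splitting $S=S'\sqcup S''$.
\end{proposition}

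\begin{proof}
Apply Stokes' theorem to the first term of Equation~\eqref{eq:ME} and Lemma~\ref{lem:Cauchy} to the other ones.
\end{proof}

\section{Holomorphic forms on the jet spaces}\label{sec:forms}

From now on, we fix a system of string vertices.

\subsection{Dilaton forms}
Let $S=\{\sA,\sB,\sC\}\sqcup M$, with $|M|=m\geqslant0$. We call $(\sA,\sB,\sC)$ the \emph{frame}. The coordinate which takes the values $0,1,\infty$ on the frame provides us with holomorphic functions $(z_i,a_i)$ on $\J(S)$, for $i\in M$. We consider
\[
\alpha:=\sum_{i\in M}a_i\,dz_i\ .
\]

\begin{definition}[Dilaton form]
The \emph{dilaton form} and its integral over $\V_{m+3}$ are
\[
\omega_m:=(d\alpha)^{[m]}=\bigwedge_{i\in M}da_i\wedge dz_i
\qquad\text{and}\qquad g_m:=\langle\omega_m\rangle\ .
\]
\end{definition}

The number $g_m$ does not depend on the choice of the frame, by the symmetry of the vertices, and we have $g_0=1$.

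\begin{remark}
Up to a constant, the form $da_i\wedge dz_i$ is the holomorphic half of the two-form attached to the ghost-dilaton in \cite{BergmanZwiebach95}. This explains the terminology, but we will not use any conformal field theory.
\end{remark}

\subsection{Collision forms}\label{subsec:collision}
Let $T$ be a set with $s\geqslant2$ elements. On the affine space with coordinates $(u_i,b_i)_{i\in T}$, we consider
\[
U:=\sum u_i\ ,\quad P:=\sum b_i\ ,\quad \mu:=\sum b_iu_i\ ,\quad R:=\sum b_iu_i^2\ ,\quad\text{and}\quad \sigma:=\sum b_i\,du_i\ .
\]
We give weight $1$ to the $u_i$ and weight $-1$ to the $b_i$. The associated action of $\CC^\times$ is generated by the vector field $E:=\sum\left(u_i\partial_{u_i}-b_i\partial_{b_i}\right)$. The form
\begin{equation}\label{eq:xi}
\xi_s:=\big((s-2\mu)\,\sigma+P\,d(R-U)-R\,dP\big)\wedge(d\sigma)^{[s-2]}+\sigma\wedge dP\wedge d(R-U)\wedge(d\sigma)^{[s-3]}
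\end{equation}
has degree $2s-3$ and weight $0$.

\medskip

A point of $\J(T\sqcup\{*\})$ admits a coordinate $u$, unique up to scaling, such that the jet at $*$ is $(0,0)$ in the coordinate $1/u$. The coordinate $u$ of Lemma~\ref{lem:expansion} is of this kind. Taking for $(u_i,b_i)$ the jets in the coordinate $u$, we identify $\J(T\sqcup\{*\})$ with the quotient by $\CC^\times$ of the open set where the $u_i$ are distinct. The contraction $\iota_E\xi_s$ is invariant and it is annihilated by $\iota_E$, so it descends to this quotient.

\begin{definition}[Collision form]
The \emph{collision form}, of degree $2s-4$ on $\J(T\sqcup\{*\})$, and its integral over $\V_{s+1}$ are
\[
\eta_s:=\iota_E\,\xi_s\qquad\text{and}\qquad h_s:=\langle\eta_s\rangle\ .
\]
\end{definition}

\subsection{The invariant of the three-string vertex}
For $\{i,j,k\}=\{1,2,3\}$, we consider the function
\[
x_{ij}:=a_i\,(z_i-z_j)-\tfrac12
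\]
on $\J(\{1,2,3\})$, computed in any coordinate which has its pole at the point $k$. The first relation of~\eqref{eq:inversion} says that $x_{ik}=-x_{ij}$.

\begin{definition}[Asymmetry]
The \emph{asymmetry} of the three-string vertex is the number $\kappa:=\langle x_{12}\,x_{21}\rangle$.
\end{definition}

\begin{lemma}\label{lem:kappa}
We have $h_2=\frac12-2\kappa$. When the three-string vertex is symmetric, we have $\kappa=0$.
\end{lemma}

\begin{proof}
Since $\iota_E\sigma=\mu$ and since $P$, $R$, $U$ have weights $-1$, $1$, $1$, we get
\[
\eta_2=(2\mu-PU)+2\left(PR-\mu^2\right)=(b_1-b_2)(u_1-u_2)+2b_1b_2(u_1-u_2)^2\ .
\]
Substituting $b_1(u_1-u_2)=x_{12}+\frac12$ and $b_2(u_2-u_1)=x_{21}+\frac12$ gives $\eta_2=\frac12-2x_{12}x_{21}$, which proves the first claim. At a point fixed by the transposition $(23)$, we have $x_{12}=x_{13}=-x_{12}$, so $x_{12}=0$.
\end{proof}

\section{The differential equation}\label{sec:ODE}

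\subsection{Main result}

\begin{theorem}\label{thm:ODE}
For any system of string vertices, the formal power series
\[
G(t):=\sum_{m\geqslant0}g_m\frac{t^m}{m!}\qquad\text{and}\qquad H(t):=\sum_{s\geqslant2}h_s\frac{t^{s-1}}{s!}
\]
satisfy the differential equation
\begin{equation}\label{eq:ODE}
(1-H)\,G'=\tfrac12\,G^2\ .
\end{equation}
\end{theorem}

\begin{proof}
Let $m\geqslant1$ and $S=\{\sA,\sB,\sC\}\sqcup M$, with $|M|=m$. For $c\in\CC$, we consider the holomorphic forms
\[
\alpha_c:=\sum_{i\in M}\left(a_i-\frac c{z_i}\right)dz_i
\qquad\text{and}\qquad
\beta_c:=\frac1m\,\alpha_c\wedge(d\alpha_c)^{[m-1]}
\]
on $\J(S)$. We have $d\beta_c=\omega_m$, and we apply Proposition~\ref{prop:residue} to $\beta_0$. In any splitting, exactly one part $S''$ contains at most one element of the frame. We write $T:=S''\cap M$ and $s:=|T|$. There are four cases.
\begin{itemize}
\item[$\diamond$] When $S''=\{\sA\}\sqcup T$, with $s\geqslant1$, the contribution is $\frac{s}{2m}\,g_{s-1}\,g_{m-s}$, by Lemma~\ref{lem:frame} below with $c=0$.
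\item[$\diamond$] When $S''=\{\sB\}\sqcup T$, we use the frame $(\sB,\sA,\sC)$, whose coordinate is $1-z$. This leaves the form $\alpha_0$ unchanged, so the contribution is the same.
\item[$\diamond$] When $S''=\{\sC\}\sqcup T$, we use the frame $(\sC,\sB,\sA)$, whose coordinate is $1/z$. By the second relation of~\eqref{eq:inversion}, the form $\alpha_0$ is the form $\alpha_1$ of this new frame. Lemma~\ref{lem:frame} with $c=1$ gives $-\frac{s}{2m}\,g_{s-1}\,g_{m-s}$.
\item[$\diamond$] When $S''=T$, with $s\geqslant2$, the contribution is $\frac1m\,h_s\,g_{m-s+1}$, by Lemma~\ref{lem:collision} below.
\end{itemize}
Summing over the subsets $T$ of $M$, we get
\begin{equation}\label{eq:recursion}
g_m=\frac12\sum_{s=1}^m\binom{m-1}{s-1}g_{s-1}\,g_{m-s}+\frac1m\sum_{s=2}^m\binom ms h_s\,g_{m-s+1}\ .
\end{equation}
This is the equality between the coefficients of $t^{m-1}/(m-1)!$ in $G'=\frac12G^2+HG'$.
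\end{proof}

\begin{corollary}\label{cor:low}
Any system of string vertices satisfies $g_1=\frac12$ and $g_2=\frac58-\frac\kappa2$.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:recursion} gives $g_1=\frac12$ and $g_2=g_1+\frac12h_2\,g_1$. We conclude with Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Computation of the residues}
We keep the notations of the above proof. We work over the product $K$ of a simplex of the outer vertex and a simplex of the inner vertex. By Remark~\ref{rem:rescale}, we can rename $\rho q$ as $q$ in Lemma~\ref{lem:expansion}. We denote the jets by $(Z_i,\hat a_i)$ on the sewn sphere, by $(z_i,a_i)$ on the outer sphere, and by $(u_i,b_i)$ on the inner sphere.

\medskip

Let $\ell:=dq/q$. We denote by $\Lambda$ the algebra of forms $\gamma_0+\ell\wedge\gamma_1$, where $\gamma_0$ and $\gamma_1$ are smooth forms on $K$ which depend holomorphically on $q$ in a neighbourhood of $0$. Each space $q^k\Lambda$, for $k\in\mathbb{Z}$, is stable under $d$. The residue of a form is the constant term of the coefficient of $\ell$. So it vanishes on $q\Lambda$.

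\begin{lemma}\label{lem:frame}
For $S''=\{\sA\}\sqcup T$, with $s=|T|\geqslant1$, we have
\[
\big\langle\Res_{S''}\beta_c\big\rangle=\frac sm\left(\frac12-c\right)g_{s-1}\,g_{m-s}\ .
\]
\end{lemma}

\begin{proof}
We translate the coordinate $u$ so that $u_\sA=0$, and we set $y_i:=b_iu_i-\frac12$ and $\lambda_i:=du_i/u_i$, for $i\in T$. Point~(1) of Lemma~\ref{lem:expansion} and Formula~\eqref{eq:chain} give
\[
Z_i=qu_i\,(1+O(q))\qquad\text{and}\qquad \hat a_iZ_i=b_iu_i+O(q)
\]
for $i\in T$, and they give $(Z_j,\hat a_j)=(z_j,a_j)+O(q)$ for $j\in M\setminus T$. So the form $\sew^*\alpha_c$ lies in $\Lambda$, and it is congruent modulo $q\Lambda$ to $\alpha_\out+\alpha_\inn$, where
\[
\alpha_\out:=\sum_{j\in M\setminus T}\left(a_j-\frac c{z_j}\right)dz_j
\qquad\text{and}\qquad
\alpha_\inn:=\sum_{i\in T}\left(y_i+\tfrac12-c\right)(\ell+\lambda_i)\ .
\]
The outer vertex has dimension $2(m-s)$. Since this number is even, the only term of $\sew^*\beta_c$ which contributes is
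\[
\frac1m\,\alpha_\inn\wedge(d\alpha_\inn)^{[s-1]}\wedge(d\alpha_\out)^{[m-s]}\ .
\]
Its last factor is the dilaton form $\omega_{m-s}$ of the outer sphere, for the frame $(*,\sB,\sC)$. Using $(\ell+\lambda_i)\wedge(\ell+\lambda_i)=0$, we get
\[
\alpha_\inn\wedge(d\alpha_\inn)^{[s-1]}=\sum_{i\in T}\left(y_i+\tfrac12-c\right)(\ell+\lambda_i)\wedge\omega^{(i)}\ ,
\qquad\text{where}\qquad
\omega^{(i)}:=\bigwedge_{j\in T\setminus\{i\}}dy_j\wedge(\lambda_j-\lambda_i)\ .
\]
The coefficient of $\ell$ is thus $\sum_i\left(y_i+\frac12-c\right)\omega^{(i)}$.

The functions $y_j$ and the forms $\lambda_j-\lambda_i$ do not depend on the scale of $u$. Using the coordinate $u/u_i$, one sees that $\omega^{(i)}$ is the dilaton form $\omega_{s-1}$ of the inner sphere, for the frame $(\sA,i,*)$. Hence $\big\langle\omega^{(i)}\big\rangle=g_{s-1}$. The transposition of the labels $\sA$ and $*$ replaces $u$ by $1/u$. It changes the signs of all the $y_j$, by~\eqref{eq:inversion}, and of all the $\lambda_j-\lambda_i$. So it fixes $\omega^{(i)}$ and it changes the sign of $y_i\,\omega^{(i)}$. Since the inner vertex is invariant under this transposition, we have $\big\langle y_i\,\omega^{(i)}\big\rangle=0$. Summing over $i\in T$ gives the result.
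\end{proof}

\begin{lemma}\label{lem:collision}
For $S''=T$, with $s=|T|\geqslant2$, we have
\[
\big\langle\Res_{S''}\beta_0\big\rangle=\frac1m\,h_s\,g_{m-s+1}\ .
\]
\end{lemma}

\begin{proof}
The pole is no longer logarithmic here, so we need the second order expansion. Recall that $(z_*,a)$ is the jet of the outer sphere at $*$. We set
\[
\tilde z:=z_*+q^2e\ ,\qquad \tilde u_i:=qu_i\ ,\qquad\text{and}\qquad \tilde b_i:=b_i/q\ .
\]
For $i\in T$, Point~(2) of Lemma~\ref{lem:expansion} and Formula~\eqref{eq:chain} give
\[
Z_i=\tilde z+\tilde u_i+a\tilde u_i^2+O(q^3)
\qquad\text{and}\qquad
\hat a_i=\tilde b_i+a\big(1-2\tilde b_i\tilde u_i\big)+O(q)\ .
\]
For $j\in M\setminus T$, they give $(Z_j,\hat a_j)=(z_j,a_j)+O(q^2)$.

Let us first get rid of the error terms. Since $d\tilde z\wedge d\tilde z=0$, the space $\Lambda':=\Lambda+q^{-1}\Lambda\wedge d\tilde z$ is an algebra stable under $d$, and the space
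\[
\mathfrak I:=q^2\Lambda+q\Lambda\wedge d\tilde z
\]
is an ideal of $\Lambda'$ stable under $d$. The residue vanishes on $\mathfrak I$. For $i\in T$, the form $\hat a_i\,dZ_i$ lies in $\Lambda'$, and we have modulo $\mathfrak I$
\begin{align*}
\hat a_i\,dZ_i&\equiv\Big(\tilde b_i+a\big(1-2\tilde b_i\tilde u_i\big)\Big)\Big(d\tilde z+(1+2a\tilde u_i)\,d\tilde u_i+\tilde u_i^2\,da\Big)\\
&\equiv\tilde b_i\,d\tilde u_i+\Big(\tilde b_i+a\big(1-2\tilde b_i\tilde u_i\big)\Big)d\tilde z+\tilde b_i\tilde u_i^2\,da+a\,d\tilde u_i\ .
\end{align*}
With the notations of Section~\ref{subsec:collision}, let us introduce the polynomial form
\[
\theta(u,b,z,a):=\sigma+\big(P+(s-2\mu)\,a\big)\,dz+R\,da+a\,dU\ .
\]
We have shown that $\sew^*\alpha_0$ is congruent modulo $\mathfrak I$ to $\alpha_\out+\theta(\tilde u,\tilde b,\tilde z,a)$, where $\alpha_\out:=\sum_{j\in M\setminus T}a_j\,dz_j$. So we can compute the residue of $\beta_0$ with this latter form. In the resulting expression, the variable $\tilde z$ occurs only through $d\tilde z$, linearly, and with a coefficient in $q^{-1}\Lambda$. As $d\tilde z-dz_*$ lies in $q^2\Lambda$, we can also replace $\tilde z$ by $z_*$.

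The outer vertex has dimension $2(m-s)+2$. The only differentials along it which remain are $da$, $dz_*$, and the $da_j$, $dz_j$, for $j\in M\setminus T$. So all of them must appear. Since $da_j$ only comes in the product $da_j\wedge dz_j$, the terms which contribute are the ones containing $da\wedge dz_*$ in
\[
\frac1m\,\big(\theta\wedge(d\theta)^{[s-1]}\big)(\tilde u,\tilde b,z_*,a)\wedge(d\alpha_\out)^{[m-s]}\ .
\]

We write the part of $\theta\wedge(d\theta)^{[s-1]}$ which contains $da\wedge dz$ as $\sum_{k\geqslant0}a^k\,\xi_{s,k}\wedge da\wedge dz$, where the $\xi_{s,k}$ are polynomial forms in $(u,b)$. If one gives weight $1$ to $z$ and weight $-1$ to $a$, then $\theta$ has weight $0$. So $\xi_{s,k}$ has weight $k$, which implies
\[
\xi_{s,k}(\tilde u,\tilde b)=q^k\left(\xi_{s,k}+\ell\wedge\iota_E\,\xi_{s,k}\right)(u,b)\ .
\]
Only the term $k=0$ has a residue. To compute it, we set $a=0$ in the coefficients of $\theta$ and of $d\theta$, which become respectively
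\[
\sigma+P\,dz+R\,da
\qquad\text{and}\qquad
d\sigma+dP\wedge dz+d(R-U)\wedge da+(s-2\mu)\,da\wedge dz\ .
\]
The three terms $\sigma$, $P\,dz$, and $R\,da$ contribute respectively to $\xi_{s,0}$ the forms
\begin{gather*}
\sigma\wedge\left((s-2\mu)(d\sigma)^{[s-2]}+dP\wedge d(R-U)\wedge(d\sigma)^{[s-3]}\right)\ ,\\
P\,d(R-U)\wedge(d\sigma)^{[s-2]}\ ,\qquad\text{and}\qquad -R\,dP\wedge(d\sigma)^{[s-2]}\ .
\end{gather*}
Their sum is the form $\xi_s$ of~\eqref{eq:xi}. Finally, the product $da\wedge dz_*\wedge(d\alpha_\out)^{[m-s]}$ is the dilaton form $\omega_{m-s+1}$ of the outer sphere. Therefore $\Res_{S''}\beta_0=\frac1m\,\eta_s\wedge\omega_{m-s+1}$, and it remains to integrate.
\end{proof}

\section{Non-polynomiality}\label{sec:nonpoly}

\subsection{The integrality condition}
The vertex $\V_n$ carries two of the above integrals, namely $g_{n-3}$ and $h_{n-1}$.

\begin{theorem}\label{thm:main}
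Let $N\geqslant3$. Suppose that a system of string vertices satisfies $g_{n-3}=h_{n-1}=0$ for $N<n\leqslant2N-2$; this holds for instance when $\V_{N+1}=\cdots=\V_{2N-2}=0$. Then the asymmetry of its three-string vertex is equal to
\[
\kappa=\frac34+\frac1{2k}\ ,
\]
for an integer $k$ such that $1\leqslant k\leqslant N-3$.
\end{theorem}

\begin{proof}
The case $N=3$ cannot occur, since $g_1=\frac12$. Suppose that $N\geqslant4$. Let $G_0$ and $H_0$ be the truncations of $G$ and $H$ in degrees at most $N-3$ and $N-2$ respectively. The assumption gives
\[
G\equiv G_0\mod t^{2N-4}\qquad\text{and}\qquad H\equiv H_0\mod t^{2N-3}\ .
\]
By Theorem~\ref{thm:ODE}, the polynomial $(1-H_0)\,G_0'-\frac12G_0^2$ is divisible by $t^{2N-5}$. Its degree is at most $2N-6$, so it vanishes. Since $2N-4\geqslant4$, Corollary~\ref{cor:low} gives
\[
G_0(0)=1\ ,\qquad G_0'(0)=\tfrac12\ ,\qquad\text{and}\qquad G_0''(0)=\tfrac58-\tfrac\kappa2\ .
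\]

Let $k$ be the degree of $G_0$, which satisfies $1\leqslant k\leqslant N-3$, and let $p$ be the number of its distinct roots. These roots account for exactly $k-p$ of the $k-1$ roots of $G_0'$, counted with multiplicities. But $G_0'$ divides $G_0^2$, so it has no other root. This forces $p=1$, and then
\[
G_0=\left(1+\frac t{2k}\right)^k\ .
\]
Comparing the second derivatives at $0$, we get $\frac14-\frac1{4k}=\frac58-\frac\kappa2$, which is the required formula.
\end{proof}

\subsection{Applications}\label{subsec:appl}

\begin{theorem}[Sonoda--Zwiebach conjecture]\label{thm:SZ}
No system of string vertices with a symmetric three-string vertex is polynomial. More precisely, for every $N\geqslant3$, there exists $n$ satisfying $N<n\leqslant2N-2$ such that one of the two holomorphic forms $\omega_{n-3}$ and $\eta_{n-1}$ has a non-zero integral over $\V_n$.
\end{theorem}

\begin{proof}
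We have $\kappa=0$ by Lemma~\ref{lem:kappa}, and this value is excluded by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The genus zero part of a solution to the quantum master equation solves the classical one. So Theorem~\ref{thm:SZ} applies to quantum string vertices as well.
\end{remark}

In the first two orders, the integrals do not depend on any choice.

\begin{corollary}
Any system of string vertices with a symmetric three-string vertex satisfies
\[
\int_{\V_4}da_1\wedge dz_1=-\pi\ii
\qquad\text{and}\qquad
\int_{\V_5}da_1\wedge dz_1\wedge da_2\wedge dz_2=-\frac{5\pi^2}2\ .
\]
In particular, the four-string vertex and the five-string vertex never vanish.
\end{corollary}

\begin{proof}
These integrals are $(-2\pi\ii)\,g_1$ and $(-2\pi\ii)^2g_2$, which are given by Corollary~\ref{cor:low} with $\kappa=0$.
\end{proof}

\begin{remark}
The first formula is a form of the dilaton theorem for the sphere with three punctures \cite{DistlerNelson91, BergmanZwiebach95}, and the non-vanishing of $\V_4$ is the theorem of \cite{SonodaZwiebach90}. The second formula is the first one where collisions matter: without them, Equation~\eqref{eq:recursion} would give $g_2=\frac12$ instead of $\frac58$.
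\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The Witten vertex}
The closed string Witten vertex is given by
\[
f_j(w)=e^{2\pi\ii j/3}\left(\frac{1+w}{1-w}\right)^{2/3}\ ,\qquad\text{for}\ j=1,2,3\ .
\]
Its three discs are sectors of angle $2\pi/3$, whose closures cover the sphere. The maps $z\mapsto e^{2\pi\ii/3}z$ and $z\mapsto1/z$ permute the $f_j$, up to the rotation $w\mapsto-w$, so this vertex is symmetric. It is the first of the polyhedral vertices of \cite{SaadiZwiebach89, KKS89}. Theorem~\ref{thm:SZ} shows that no other choice of higher vertices, whether of contact type or not, completes it into a polynomial theory.

\subsection{Strings of unequal lengths}
Let $l_1,l_2,l_3$ be positive real numbers and let $L_i:=l_i^2$. We place the points $1,2,3$ at $0,1,\infty$ and we consider the quadratic differential
\[
\Phi:=\left(\frac{L_1}{z^2}+\frac{L_2}{(z-1)^2}+\frac{L_3-L_1-L_2}{z(z-1)}\right)dz^2\ .
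\]
The relations $\Phi=L_i\,(dw_i/w_i)^2$ define local coordinates up to scale, and the scales do not affect the jets. When the $l_i$ satisfy the triangle inequalities, this describes three closed strings of lengths $l_i$ glued isometrically to one another. The degenerate triangles give the light-cone vertices. We denote by $\V(l_1,l_2,l_3)$ the average of the six relabellings of this sphere.

\begin{proposition}\label{prop:lengths}
The asymmetry of $\V(l_1,l_2,l_3)$ is
\[
\kappa=\frac34-\frac{L_1+L_2+L_3}{12\,L_1L_2L_3}\,(l_1+l_2+l_3)(-l_1+l_2+l_3)(l_1-l_2+l_3)(l_1+l_2-l_3)\ .
\]
\end{proposition}

\begin{proof}
Near $z=0$, we have $dw_1/w_1=(1+cz+O(z^2))\,dz/z$, with $c=(L_1+L_2-L_3)/(2L_1)$. So $w_1$ is proportional to $z+cz^2+O(z^3)$, which gives $a_1=-c$ and $x_{12}=(L_2-L_3)/(2L_1)$. Exchanging the labels $1$ and $2$, we get
\[
x_{12}\,x_{21}=\frac{L_3(L_3-L_1)(L_3-L_2)}{4\,L_1L_2L_3}\ .
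\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $L_i$. The sum of the three cyclic permutations of the numerator is $9e_3-e_1(4e_2-e_1^2)$. Hence $\kappa=\frac34-e_1(4e_2-e_1^2)/(12e_3)$. The factorisation of $4e_2-e_1^2$ is the one of Heron's formula.
\end{proof}

\begin{corollary}
A system of string vertices is not polynomial when its three-string vertex is a convex combination of vertices $\V(l_1,l_2,l_3)$ whose lengths satisfy the weak triangle inequalities.
\end{corollary}

\begin{proof}
The asymmetry is linear in $\V_3$, so Proposition~\ref{prop:lengths} gives $\kappa\leqslant\frac34$. We conclude with Theorem~\ref{thm:main}.
\end{proof}

\subsection{The exceptional values}
All the light-cone vertices have asymmetry $\frac34$, which is the limit of the values allowed by Theorem~\ref{thm:main}. These values are themselves attained beyond the triangle inequalities, since $\V(1,1,l)$ has asymmetry $(l^2-1)^2/12$. For $\kappa=\frac34+\frac1{2k}$, Equation~\eqref{eq:ODE} does admit the polynomial solution
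\[
G=\left(1+\frac t{2k}\right)^k\qquad\text{and}\qquad 1-H=\left(1+\frac t{2k}\right)^{k+1}\ ,
\]
so the present two families of forms give no obstruction. Such three-string vertices are not symmetric, by Lemma~\ref{lem:kappa}, and so they lie outside the scope of the conjecture. We do not know whether one of them belongs to a polynomial system.

\end{document}
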